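\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\g}{\mathfrak g}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\U}{\mathcal U}
\newcommand{\B}{\mathcal B}
\newcommand{\Ha}{\mathcal H}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ptl}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\psp}{\medskip}
\begin{document}

\begin{center}{\Large\bf Howe Duality for Irreducible Modules\\[1mm]
over the Weyl Algebra of Matrices}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We restrict an arbitrary irreducible module over the Weyl algebra of $n\times m$ matrices to the dual pair $(gl(n,\C),gl(m,\C))$. This includes the noncanonical oscillator representations in all ranks. We prove a theorem on harmonic elements in this generality, and deduce that Howe duality holds whenever the two nilpotent orbits attached to the module are weakly separated. For $n\neq m$, we show that Howe duality holds for every irreducible module if and only if $\min(n,m)\leq4$. In higher rank it fails already for a noncanonical oscillator representation, first for $(gl(6,\C),gl(5,\C))$. The proofs use translation functors and degenerate affine Hecke algebras.
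\end{abstract}

\section{Introduction}

Every polynomial is a sum of harmonic polynomials multiplied by powers of the squared radius. This is the oldest case of Howe duality, the principle that an oscillator representation matches the irreducible representations of two mutually centralizing groups one-to-one. Howe [H2] proved the principle for real groups, by an argument built on maximal compact subgroups.

The Weyl algebra has many other irreducible modules, and a dual pair of Lie algebras acts on each of them. Luo and Xu [LX] studied those obtained from the polynomial module by exchanging some multiplication operators with differential operators. When one member of the pair is $sl(2)$, they found a range of degrees in which the classical theorem survives, and they showed that complete reducibility can fail outside it. Their modules were studied further in [X, Z], and Tomasini [T] treated $(sl(2),sl(n))$ on certain weight modules. Protsak [P1, P2] defined an algebraic Howe correspondence for an arbitrary module over the Weyl algebra, and compared the annihilators and minimal polynomials of corresponding modules. These works leave open whether the correspondence is one-to-one in general.

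This paper answers that question for all general linear pairs of unequal rank. We assume no unitarity, no highest weights and no finiteness of weight spaces. The precise statements follow.

Let $A$ be the complex Weyl algebra generated by $x_{ia},\ptl_{ia}$ for $1\leq i\leq n$ and $1\leq a\leq m$. The Lie algebras $\g=gl(n,\C)$ and $\g'=gl(m,\C)$ map to $A$ by
\[E_{ij}=\sum_a x_{ia}\ptl_{ja},\qquad E'_{ab}=\sum_i x_{ia}\ptl_{ib}.\tag{1.1}\]
By symmetry we assume $n\geq m$, and we set $t=n-m$. Let $M$ be an irreducible $A$-module. For irreducible modules $\pi$ of $\g$ and $\pi'$ of $\g'$, we call $(\pi,\pi')$ a {\it pair in} $M$ if its {\it multiplicity} $\dim\Hom_{\g\oplus\g'}(\pi\otimes\pi',M)$ is nonzero. We say that {\it Howe duality holds for} $M$ if every pair has multiplicity one and each member of a pair determines the other.

The main examples come from Young diagrams $\lambda$ in the $n\times m$ rectangle. Let $\B_\lambda$ be the polynomial module with $x_{ia},\ptl_{ia}$ acting as $\ptl_{ia},-x_{ia}$ for $(i,a)\in\lambda$. When $m=2$ and $\lambda$ has columns $n_2\geq n_1$, this is the noncanonical oscillator representation of $sl(n)$ in [LX]. The irreducible submodules and quotients of $\B_\lambda$ are the same (Lemma 6.1), so here our definition agrees with Howe's.

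For a word $l=l_1\cdots l_n$ of complex numbers, let $L(l)$ be the irreducible $\g$-module of highest weight $(l_j+j-1)_j$. We identify its central character with the multiset $\{l_1,\dots,l_n\}$, whose elements we call {\it entries}. Fix an integer $N\geq n$ and put
\[Z=\{i\in\C\mid \operatorname{Re}i>-N\}.\tag{1.2}\]
If $M$ contains an eigenvector of the center of $U(\g)$, it is the direct sum of its generalized eigenspaces. Let $M_Z$ be the sum of those whose entries all lie in $Z$, and let $M^Z$ be the sum of the others. The role of harmonic polynomials is played by
\[\Ha=\{f\in M_Z\mid \ptl_{ia}f\in M^Z\text{ for all }i,a\}.\tag{1.3}\]

{\bf Theorem 1}. {\it If $M_Z\neq0$, then $\Ha$ is an irreducible $\g\oplus\g'$-module and $M_Z=\C[x_{ia}]\,\Ha$.}\psp

The associated variety of a primitive ideal of $U(\g)$ is the closure of a nilpotent orbit. We call the Jordan type of that orbit the {\it type} of any irreducible module with this annihilator. Let $\mu$ and $\nu$ be partitions of $n$ and $m$ with $|\mu_j-\nu_j|\leq1$, and consider the signs of the nonzero terms of $\mu-\nu$. Following [LZ], we call $\mu,\nu$ {\it weakly separated} if this sequence of signs has
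\begin{itemize}
\item no subsequence $+,-,+$, when $n>m$;
\item no alternating subsequence of length four, when $n=m$.
\end{itemize}

{\bf Theorem 2}. {\it All pairs in an irreducible $A$-module $M$ have the same types $\mu,\nu$, and $|\mu_j-\nu_j|\leq1$. If $\mu,\nu$ are weakly separated, then Howe duality holds for $M$.}\psp

In this case Theorem 4.2 also gives a formula for the correspondence. The hypothesis holds, for instance, for $\B_\lambda$ with $\lambda$ any rectangle, in all ranks. It cannot be dropped.\psp

{\bf Theorem 3}. {\it Suppose $n>m$. Howe duality holds for every irreducible $A$-module if and only if $m\leq4$. For $m\geq5$ it fails for some $\B_\lambda$. If $n=m\leq7$, it holds for every irreducible $A$-module.}\psp

The smallest counterexample has $(n,m)=(6,5)$ and $\lambda=(5,3,3,3,1,0)$. There the irreducible $\g$-module of highest weight $(-6,-3,-3,-3,-1,1)$ is paired with both of the irreducible $\g'$-modules of highest weights
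\[(-5,-3,-4,-1,-2)\quad\text{and}\quad(-6,-3,-4,-1,-1).\tag{1.4}\]
We do not settle the case $n=m\geq8$ when the types are not weakly separated. Nor do we list the modules $\pi$ that occur in a given $M$, or treat orthogonal--symplectic pairs.

Several ideas are borrowed. The passage from $\g$-modules to Hecke algebra modules goes back to Arakawa and Suzuki [AS], and Lemma 2.2 adapts results of Chuang and Rouquier [CR] to modules not assumed to have finite length translates. The factorization (3.4) is the one behind [P2]. Deducing Howe duality from irreducibility of heads of induced modules follows the $p$-adic work of M\'inguez [M] and Lapid--M\'inguez [LM].

Section 2 collects the tools. Theorems 1 and 2 are proved in Sections 3 and 4. Theorem 3 follows from Corollary 4.3 and Sections 5 and 6.

\section{Preparation}

Put $\U=U(\g\oplus\g')$. By Dixmier's form of Schur's lemma, irreducible modules over $U(\g)$, $U(\g')$ and $\U$ have only scalar endomorphisms. The $GL(n,\C)$-invariants of $A$ are the image of $U(\g')$, and vice versa [H1]. In particular the two centers have the same image. Comparing them on the faithful module $\C[x_{ia}]$, we see that on any generalized eigenspace in an $A$-module the two central characters satisfy
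\[\chi=\chi'+\{-n+1,\dots,-m\}.\tag{2.1}\]

All $\g$-modules below are locally finite over the center. Tensoring with a finite-dimensional module preserves this property [Ko]. Let $V$ be the natural module, with basis $v_i$ and dual basis $v_i^*$. The exact biadjoint functors $\F K=V\otimes K$ and $\E K=V^*\otimes K$ have natural endomorphisms $X$ given by
\[X(v_j\otimes u)=\sum_iv_i\otimes E_{ji}u,\qquad (X+n)(v_j^*\otimes u)=\sum_iv_i^*\otimes E_{ij}u.\tag{2.2}\]
Let $\F_i$ and $\E_i$ be their generalized $i$-eigenspaces. On central characters, $\F_i$ replaces an entry $i$ by $i+1$, and $\E_i$ replaces an entry $i+1$ by $i$. They vanish if there is no such entry. Primes will denote the same constructions for $\g'$.

The degenerate affine Hecke algebra $H_k$ is generated by the Coxeter generators $s_j$ of the symmetric group and by commuting elements $X_1,\dots,X_k$, with $X_{j+1}=s_jX_js_j+s_j$ and $s_jX_i=X_is_j$ for $i\neq j,j+1$. It acts on $\E^kK$. Here $X_j$ is the operator $X$ of the $j$th functor applied, and $s_j$ is minus the flip of two adjacent factors $V^*$ (cf. [CR, \S7.4]).

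For $D\subset\C$, put $\E_D=\bigoplus_{i\in D}\E_i$. The summand $\E_D^kK$ of $\E^kK$ is $H_k$-stable. Let $d_D(K)$ be the supremum of the $k$ with $\E_D^kK\neq0$, and put $d_D(0)=-1$. Write $\ve_i=d_{\{i\}}$, and define $\varphi_i$ in the same way from $\F_i$.

Elements of $H_k$ act by matrices with entries in $U(\g)$. If $K$ has a central character, the $X_j$ satisfy polynomial equations depending only on that character, so the projection onto $\E_D^kK$ is such a matrix too. Hence
\[\operatorname{Ann}_{H_k}\E_D^kK\text{ has finite codimension and depends only on }\operatorname{Ann}K.\tag{2.3}\]

Identify $\E\F K$ with $\F\E K$ by the flip. Let $C(K)\subset V^*\otimes V\otimes K$ be the sum of the images of $K$ under all invariant elements of $V^*\otimes V\otimes U(\g)$. Let $\eta:K\to\E\F K$ be the unit.\psp

{\bf Lemma 2.1}. {\it (a) $C(K)=\sum_{r\geq0}X^r\eta(K)$, where $X$ acts on $\E(\F K)$.}

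{\it (b) $\E_j\F_iK+C(K)=\F_i\E_jK+C(K)$.}

{\it (c) $d_D(\F K)\leq d_D(K)+1$.}

{\it Proof}. Each of the factors $V^*$ and $V$ carries two operators $X$, according to the order in which the functors are applied. In each case the two differ by an operator with image in $\eta(K)$. By classical invariant theory, the invariants of $V^*\otimes V\otimes U(\g)$ are spanned over the center by the powers of the matrix $(E_{ij})$. This gives (a).

The space $C(K)$ is stable under all four operators, and on the quotient by $C(K)$ they agree in pairs. Taking generalized eigenspaces gives (b). By (b), $\E_D\F K$ is a subquotient of the direct sum of $\F\E_DK$ and copies of $K$. So (c) follows by induction on $d_D(K)$. $\qquad\Box$\psp

{\bf Lemma 2.2}. {\it Let $Y$ be an irreducible module over $U(\g)$ or over $\U$, with $e=d_D(Y)<\infty$. Then $\E_D^eY\cong Y^\circ\otimes Q$, where $Y^\circ$ is irreducible over the same algebra and $Q$ is an irreducible finite-dimensional $H_e$-module. Moreover, $Y^\circ$ and $Q$ determine $Y$.}

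{\it Proof}. First let $Y$ be any module with $\E_D^{e+1}Y=0$, and let $K_0\subset\E_D^eY$ be an $H_e$-stable submodule. Define $K_j\subset\E_D^{e-j}Y$ as the image of $\F K_{j-1}$ under the contraction of $V$ with the outermost $V^*$. It is an $H_{e-j}$-stable submodule, and $K_{j-1}\subset\E_DK_j$ by adjunction.

We show by induction that $\E_DK_j=K_{j-1}$. The module $\E_DK_j$ is the image of
\[\E_D\F K_{j-1}\subset\F\E_DK_{j-1}+C(K_{j-1}).\tag{2.4}\]
By Lemma 2.1(a), the last term maps into $\sum_rX_{e-j+1}^rK_{j-1}=K_{j-1}$. The other term is zero if $j=1$. If $j>1$ it is $\F K_{j-2}$, and on it the map is $-s_{e-j+1}$ followed by the contraction. So its image is again $K_{j-1}$. Thus $K_0=\E_D^eK_e$ for a submodule $K_e$ of $Y$.

If $Y$ is irreducible, it follows that $\E_D^eY$ is irreducible under the joint action with $H_e$. By (2.3) it is a tensor product. Finally, suppose that $Y_1$ and $Y_2$ are irreducible and give isomorphic results. Apply the above to $Y_1\oplus Y_2$ and the graph of an isomorphism. We get a submodule different from $0$, $Y_1$, $Y_2$ and $Y_1\oplus Y_2$, so $Y_1\cong Y_2$. $\qquad\Box$\psp

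We use two standard facts about highest-weight modules.

(O1) ([BK1, \S4], [Lo].) In the subword of $l$ formed by the letters $i$ and $i+1$, repeatedly cancel a letter $i+1$ directly followed by a letter $i$. If $i^a(i+1)^b$ remains, then $\varphi_i(L(l))=a$ and $\ve_i(L(l))=b$. If $a>0$, let $\tilde f_il$ be obtained by raising the last remaining $i$ to $i+1$. If $b>0$, let $\tilde e_il$ be obtained by lowering the first remaining $i+1$ to $i$. Then $L(\tilde f_il)\subset\F_iL(l)$ and $L(\tilde e_il)\subset\E_iL(l)$. The numbers $a,b$ depend only on the Robinson--Schensted insertion tableau.

(O2) (Duflo, Joseph; see [Ja, Jo, BMW].) Every primitive ideal is the annihilator of some $L(l)$. Its type is the row-by-row sum of the shapes of the insertion tableaux of the subwords of $l$ formed by the classes modulo $\Z$. For integral $l$, the ideal and the insertion tableau determine each other. An irreducible subquotient of the tensor product of $\pi$ with a finite-dimensional module has type dominated by that of $\pi$.\psp

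Next consider finite-dimensional modules over the algebras $H_k$, with induction product $\circ$. They are equivalent to modules over symmetric quiver Hecke algebras of type $A_\infty$, as are the modules over affine Hecke algebras at a parameter of infinite order [BK2, R]. So the following results apply. An irreducible module $S$ is {\it real} if $S\circ S$ is irreducible.

(H1) [Kl, Chapters 3 and 5]. Irreducible modules are self-dual for the anti-involution $\dagger$ fixing the generators. Moreover, $\Hom_{H_k\otimes H_s}(Q,T\otimes S)\cong\Hom(Q,S\circ T)$.

(H2) [K1, \S3.1]. If $S$ is real and $Q$ is irreducible, then $Q\circ S$ has an irreducible head $Q\nabla S$, which is also the socle of $S\circ Q$. For fixed $S$ it determines $Q$.

(H3) [K1, Lemma 3.1]. If $Y_1\subset S\circ T$ and $Y_2\subset T\circ S'$ are submodules with $Y_1\circ S'\subset S\circ Y_2$, then some submodule $T_0\subset T$ satisfies $Y_1\subset S\circ T_0$ and $T_0\circ S'\subset Y_2$.

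(H4) [K2, \S3.2 and Theorem 4.1.1]. There are integers $\Lambda(\cdot,\cdot)$ with the following properties, for real $S,S'$ and irreducible $Q$. Every composition factor $K$ of $Q\circ S'$ satisfies $\Lambda(K,S)\leq\Lambda(Q,S)+\Lambda(S',S)$. Equality holds for $K=Q\nabla S'$ if $S\circ S'$ is irreducible. Every composition factor $K$ of $S\circ Q$ modulo its socle satisfies $\Lambda(K,S)<\Lambda(Q\nabla S,S)$.

(H5) [LNT, Theorem 1]. For a partition $\alpha$ and $c\in\Z$, let $S_\alpha(c)$ be the Specht module with $X_1$ acting by $c$. The eigenvalues of $X_1,X_2,\dots$ are the contents of $\alpha$ shifted by $c$. Put
\[I_\alpha(c)=\{c+\alpha_r-r+1\mid r\geq1\}.\tag{2.5}\]
Let $c'\geq c$. Mark the elements of $I_\beta(c')\setminus I_\alpha(c)$ by $+$ and those of $I_\alpha(c)\setminus I_\beta(c')$ by $-$, in increasing order. Then $S_\alpha(c)\circ S_\beta(c')$ is irreducible if and only if there is no subsequence $+,-,+$ (when $c'>c$), or no alternating subsequence of length four (when $c'=c$). In particular $S_\alpha(c)$ is real.\psp

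{\bf Lemma 2.3}. {\it Let $S,S'$ be real with $S\circ S'$ irreducible, and let $Q,Q'$ be irreducible. Then $\Hom(Q\circ S',S\circ Q')$ has dimension at most one, and it vanishes unless $Q\nabla S'\cong Q'\nabla S$.}

{\it Proof}. The image of a nonzero homomorphism has head $K_1=Q\nabla S'$ and socle $K_2=Q'\nabla S$. If the image is reducible, then $K_1$ occurs in $S\circ Q'$ modulo its socle, and (H4) gives
\[\Lambda(K_1,S)<\Lambda(K_2,S)\leq\Lambda(Q,S)+\Lambda(S',S)=\Lambda(K_1,S).\tag{2.6}\]
This is absurd. So every homomorphism factors through a map $K_1\to K_2$. $\qquad\Box$

\section{The Theorem on Harmonic Elements}

Let $M$ be an irreducible $A$-module containing an eigenvector of the center. It generates a $\g$-submodule $K$ with a central character, and $M=AK$ is a sum of quotients of tensor products of $K$ with finite-dimensional modules. So $M$ is locally finite over the center. By (2.1) and $N\geq n$, the decomposition $M=M_Z\oplus M^Z$ is the same for $\g$ and for $\g'$.

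The action of the $x_{ia}$ is a $\U$-homomorphism $\F\F'M\to M$, and that of the $\ptl_{ia}$ is a $\U$-homomorphism $\mathbf d:\E\E'M\to M$. Hence the $x_{ia}$ preserve $M_Z$ and the $\ptl_{ia}$ preserve $M^Z$. Let $p:M\to M_Z$ be the projection. For a $\U$-submodule $K$, write $xK=\sum x_{ia}K$, $\ptl K=\sum\ptl_{ia}K$ and $\bar\ptl K=p(\ptl K)$.

The eigenvalues of $\sum_iE_{ii}$ on $M$ lie in one class modulo $\Z$, and their real parts are bounded below on $M_Z$. So if $M_Z\neq0$, it has a grading $M_Z=\bigoplus_{k\geq0}M_k$ with $M_0\neq0$, in which the $x_{ia}$ have degree one.\psp

{\bf Theorem 3.1}. {\it We have $\Ha=M_0$. This $\U$-module is irreducible, and $M_k=x^k\Ha$.}

{\it Proof}. We claim that every $\U$-submodule $K\subset M_Z$ satisfies
\[\bar\ptl(xK)\subset x(\bar\ptl K)+K.\tag{3.1}\]
Since $\ptl xK\subset x\ptl K+K$, it suffices to treat $p(x\ptl K)$. The module $x\ptl K$ is the image of $\F\E\F'\E'K$ under the products $x_{ia}\ptl_{jb}$. A summand $\F_i\E_j\F'\E'K$ has a nonzero component with entries in $Z$ only if $j\in Z$ or $i=j\notin Z$.

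The summands with $j\in Z$ map into $x(\bar\ptl K)$. If $i\notin Z$, then $\F_iK=0$, so $\F_i\E_iK\subset C(K)$ by Lemma 2.1(b). For fixed $a,b$, the image of $C(K)$ is obtained by applying $GL(n,\C)$-invariant elements of $A$ to $K$. These elements come from $U(\g')$, so they preserve $K$. This proves (3.1).

Now let $K$ be a nonzero $\U$-submodule of $\Ha\cap M_k$. By (3.1) and induction, $\bar\ptl(x^jK)\subset x^{j-1}K$ for $j\geq1$. Since $M$ is irreducible and $\ptl M^Z\subset M^Z$, we get
\[M_Z=p\big(\C[\ptl_{ia}]\,\C[x_{ia}]K\big)=\C[x_{ia}]K.\tag{3.2}\]
Thus $k=0$ and $K=M_0$. As $\Ha$ is graded and contains $M_0$, the theorem follows. $\qquad\Box$\psp

This proves Theorem 1. We also need to compare the translation functors on the two sides. Define $\U$-homomorphisms $\sigma:\E M\to\F'M$ and $\tau:\F'M\to\E M$ by
\[\sigma(v_j^*\otimes u)=\sum_av'_a\otimes\ptl_{ja}u,\qquad\tau(v'_a\otimes u)=\sum_iv_i^*\otimes x_{ia}u.\tag{3.3}\]
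By (1.1) and (2.2),
\[\tau\sigma=X+n,\qquad\sigma\tau=X'+n.\tag{3.4}\]

{\bf Lemma 3.2}. {\it (a) $\E_iM\cong\F'_iM$ via $\sigma$ for $i\neq-n$. Likewise $\E'_iM\cong\F_iM$ for $i\neq-m$.}

{\it (b) The map $\mathbf d^k:\E^k\E'^kM\to M$ is balanced: for $h\in H_k$, precomposing it with $h$ on $\E^k$ or with $h^\dagger$ on $\E'^k$ gives the same result.}

{\it (c) $X=-n$ on $\E_Z\Ha$, and $X'=-m$ on $\E'_Z\Ha$.}

{\it Proof}. Part (a) follows from (3.4) and its counterpart with $\g$ and $\g'$ exchanged. For (b), both $\mathbf dX$ and $\mathbf dX'$ send $v_j^*\otimes v_b'^*\otimes u$ to $\sum_{i,a}x_{ia}\ptl_{ib}\ptl_{ja}u$. By naturality this handles every $X_j$. The $s_j$ are handled by the commutativity of the $\ptl_{ia}$. For (c), the $\g$-module $\sigma(\E_Z\Ha)$ has its entries in $Z$ and lies in $\F'M^Z$. So it is zero, and (3.4) applies. The same argument works for $\g'$. $\qquad\Box$

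\section{Howe Duality I: Weakly Separated Types}

Suppose that $M_Z$ contains a pair. Any two given pairs lie in $M_Z$ when $N$ is large. Note that $d_Z$ and $d'_Z$ are finite on irreducible modules with entries in $Z$.

Put $s=d_Z(\Ha)$ and $s'=d'_Z(\Ha)$. By Lemma 2.2, $\E_Z^s\Ha=\Ha_1\otimes S$. The module $\Ha_1$ embeds in $\E^s\Ha$, and $\Ha$ is a quotient of $\F^s\Ha_1$, so $d'_Z(\Ha_1)=s'$. Applying Lemma 2.2 again, we get
\[\E_Z^s\E_Z'^{s'}\Ha\cong\Ha^\circ\otimes S\otimes S'\tag{4.1}\]
with all three factors irreducible. By Lemma 3.2(c), there are partitions $\alpha,\beta$ with
\[S=S_\alpha(-n),\qquad S'=S_\beta(-m).\tag{4.2}\]

{\bf Proposition 4.1}. {\it Let $(\pi,\pi')$ be a pair in $M_k$. Then $d_Z(\pi)=k+s$ and $d'_Z(\pi')=k+s'$. Write $\E_Z^{k+s}\pi=\pi^\circ\otimes Q$ and $\E_Z'^{k+s'}\pi'=\pi'^\circ\otimes Q'$ as in Lemma 2.2. Then $\pi^\circ\otimes\pi'^\circ\cong\Ha^\circ$. Moreover, for the $H_k$-module $T=\Hom_{H_{s'}}(S',Q')$ there are injections}
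\[\Hom_\U(\pi\otimes\pi',M)\hookrightarrow\Hom_{H_k\otimes H_s}(Q,T\otimes S)\hookrightarrow\Hom(Q\circ S',S\circ Q').\tag{4.3}\]

{\it Proof}. Let $\phi:\pi\otimes\pi'\to M$ be nonzero. Composing with $\mathbf d^k$ gives
\[\psi:\E_Z^k\pi\otimes\E_Z'^k\pi'\to\Ha,\tag{4.4}\]
whose image is $\bar\ptl^k(\operatorname{im}\phi)$. By Theorem 3.1 this image is nonzero, hence all of $\Ha$. So $d_Z(\pi)\geq k+s$. On the other hand, $M_k$ is a quotient of $\F^k\F'^k\Ha$, so $d_Z(\pi)\leq k+s$ by Lemma 2.1(c). The same holds for $\pi'$.

Apply the exact functor $\E_Z^s\E_Z'^{s'}$ to $\psi$. We obtain a surjection
\[\pi^\circ\otimes\pi'^\circ\otimes Q\otimes Q'\to\Ha^\circ\otimes S\otimes S'.\tag{4.5}\]
Therefore $\Ha^\circ\cong\pi^\circ\otimes\pi'^\circ$. After fixing this isomorphism, (4.5) is $1\otimes b$ for a nonzero linear map $b:Q\otimes Q'\to S\otimes S'$, which depends linearly on $\phi$.

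By naturality, $b$ is linear for $H_s\otimes H_{s'}$. By Lemma 3.2(b), it is balanced for $H_k$. The self-duality of $Q'$ and $S'$ identifies $\Hom_{H_{s'}}(Q',S')$ with $T$. So $q\mapsto b(q\otimes\cdot)$ is an $H_k\otimes H_s$-homomorphism $Q\to T\otimes S$. This is the first injection.

By (H1), such a homomorphism corresponds to a map $\hat b:Q\to S\circ T$. Let $\mathrm{ev}:T\circ S'\to Q'$ be induced by evaluation, and form the composite
\[Q\circ S'\xrightarrow{\hat b\circ S'}S\circ T\circ S'\xrightarrow{S\circ\mathrm{ev}}S\circ Q'.\tag{4.6}\]
Suppose that it vanishes. By (H3), there is $T_0\subset T$ with $\hat b(Q)\subset S\circ T_0$ and $\mathrm{ev}(T_0\circ S')=0$. The second condition forces $T_0=0$, so $\hat b=0$. $\qquad\Box$\psp

In particular, $\pi^\circ$ and $\pi'^\circ$ are the same for all pairs in $M_Z$. Each of $\pi$ and $\pi^\circ$ is a subquotient of the tensor product of the other with a finite-dimensional module. So they have the same type $\mu$. Likewise $\pi'$ and $\pi'^\circ$ have the same type $\nu$.

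Choose $L(l)$ with the same annihilator as $\pi^\circ$. By (2.3), $\ve_i(L(l))=0$ for all $i\in Z$. By (O1), in the tableau of each class modulo $\Z$, the $j$th row is therefore filled with the $j$th element of that class in $Z$. By (O2), $\mu_j$ is the number of entries of $\pi^\circ$ with real part in $(j-1-N,j-N]$. The same holds for $\nu$.

Put $I=I_\alpha(-n)$ and $I'=I_\beta(-m)$. Passing from $\pi^\circ$ to $\Ha$ replaces an entry $i$ by $i+1$ for each shifted content $i$ of $\alpha$. The same steps turn $I_\emptyset(-n)$ into $I$. Together with (2.1), this gives the equalities of multisets
\[\chi(\pi^\circ)+I=\chi(\Ha)+I_\emptyset(-n)=\chi'(\Ha)+I_\emptyset(-m)=\chi'(\pi'^\circ)+I'.\tag{4.7}\]
The shifted contents of $\alpha$ and $\beta$ lie in $Z$, so $I$ and $I'$ contain all integers $\leq-N$. Non-integral entries contribute equally to $\mu$ and $\nu$, and
\[\mu_j-\nu_j=1_{I'}(j-N)-1_I(j-N).\tag{4.8}\]
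By (H5), $\mu,\nu$ are weakly separated exactly when $S\circ S'$ is irreducible. The next statement now completes Theorem 2.\psp

{\bf Theorem 4.2}. {\it If $\mu,\nu$ are weakly separated, then Howe duality holds for $M$. The members of a pair in $M_Z$ determine each other by}
\[Q\nabla S'\cong Q'\nabla S.\tag{4.9}\]

{\it Proof}. Proposition 4.1 and Lemma 2.3 give multiplicity one and (4.9). By (H2), either of $Q,Q'$ determines the other. Since $\pi^\circ$ and $\pi'^\circ$ are fixed, Lemma 2.2 shows that $Q$ and $Q'$ determine $\pi$ and $\pi'$. $\qquad\Box$\psp

{\bf Corollary 4.3}. {\it Howe duality holds for $M$ if $m\leq3$, or $n=m\leq7$, or $\mu_1\leq2$.}

{\it Proof}. If weak separation fails, then $\mu-\nu$ has signs $+,-,+$ at some $j_1<j_2<j_3$. Hence $\mu_{j_2}\geq\mu_{j_3}\geq1$, then $\nu_{j_1}\geq\nu_{j_2}\geq2$, and then $\mu_{j_1}\geq3$. In particular $m\geq4$. If $n=m$, by symmetry we may assume signs $+,-,+,-$ at $j_1<\dots<j_4$. The same reasoning gives $\mu_{j_2}\geq\mu_{j_3}\geq2$ and $\mu_{j_1}\geq4$, so $n\geq8$. $\qquad\Box$

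\section{Howe Duality II: $n>m=4$}

In this section and the next, $n>m$. We add $n$ to all entries, to the eigenvalues of $X$ and $X'$, and to the subscripts of $\E_i,\F_i$ and their primed versions. The extra entries in (2.1) become $1,\dots,t$, and the exceptional values $-n,-m$ become $0,t$.

Twisting $M$ by the automorphism $x_{ia}\mapsto\ptl_{ia}$, $\ptl_{ia}\mapsto-x_{ia}$ will be called {\it reflection}. It sends $E_{ij}$ to $-E_{ji}-m\delta_{ij}$, and similarly for $\g'$. So it replaces each entry $l$ by $t+1-l$, exchanges $\E_i$ with $\F_{t-i}$, and preserves types.

Let $e_i\pi$ be the module $Y^\circ$ of Lemma 2.2 for $Y=\pi$ and $D=\{i\}$. Define $f_i\pi$ by reflection. There is only one irreducible $H_k$-module on which all $X_j$ have the single eigenvalue $i$ [Kl, Chapter 4]. Hence $e_i\pi$ and $\ve_i(\pi)$ determine $\pi$.\psp

{\bf Lemma 5.1}. {\it Let $(\pi,\pi')$ be a pair in $M$. Then $\ve_i(\pi)\leq\ve_i(\pi')$ if $i\neq0$, and $\ve_i(\pi)\geq\ve_i(\pi')$ if $i\neq t$. If $\ve_i(\pi)=\ve_i(\pi')$, then $(e_i\pi,e_i\pi')$ is a pair in $M$ of at least the same multiplicity. The same holds for $\varphi_i$ and $f_i$, with $0$ and $t$ exchanged.}

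{\it Proof}. Let $i\neq0$ and $k=\ve_i(\pi)$. By Lemma 3.2(a), iterating $\sigma$ embeds $\E_i^kM$ in $\F'^kM$. By adjunction, a nonzero map $\pi\otimes\pi'\to M$ composed with $\mathbf d^k$ is nonzero on $\E_i^k\pi\otimes\E'^k\pi'$. Being balanced, it is nonzero on $\E_i^k\pi\otimes\E_i'^k\pi'$. So $\ve_i(\pi')\geq k$.

If equality holds, the last module is $e_i\pi\otimes e_i\pi'$ tensored with two irreducible $H_k$-modules. Their balanced tensor product has dimension at most one, which gives the claim on multiplicities. For $i\neq t$, exchange the roles of $\g$ and $\g'$; one of the two cases always applies, as $t\neq0$. The last assertion follows by reflection. $\qquad\Box$\psp

{\bf Theorem 5.2}. {\it If $n>m=4$, then Howe duality holds for every irreducible $A$-module.}

{\it Proof}. By Theorem 4.2 we may assume that the types are not weakly separated. Apply the proof of Corollary 4.3 to the contributions of the integral entries. It shows that all entries are integers, and that
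\[\nu=(2,2),\qquad\mu=(3,1^{t+1}).\tag{5.1}\]
For a pair $(\pi,\pi')$, let $P,P'$ be the tableaux of the two annihilators. By (2.3) and (O1), they compute $\ve_i$ and $\varphi_i$. By (2.3), Lemma 2.2 and Proposition 4.1, a module occurring in a pair in $M$ is determined by its tableau.\psp

{\it Step 1. Every pair has an entry $\leq0$ and an entry $>t$.}

If there is no entry $\leq0$, take $N=n$. The first content of $S$ would lie outside $Z$, so $\alpha=\emptyset$. Then (4.8) gives $\mu_2\geq\nu_2$, contradicting (5.1). The other claim follows by reflection.\psp

{\it Step 2. Reduction.}

Call a pair {\it reduced} if $\ve_i=0$ for $0<i\neq t$, and $\varphi_i=0$ for $i<0$. By Lemma 5.1, these numbers agree for $\pi$ and $\pi'$. Applying the corresponding $e_i$ and $f_i$ to both members, we reach a reduced pair after finitely many steps. The steps can be chosen by looking at either member alone. They are reversible and do not decrease multiplicities. So it suffices to treat reduced pairs.

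For a reduced pair, let $\xi$, $\gamma$ and $\zeta$ list the multiplicities in $P'$ of the letters $0,-1,-2,\dots$, of $1,\dots,t$, and of $t+1,t+2,\dots$, respectively. These are partitions. By the Littlewood--Richardson rule, the number of possible $P'$ with this content is the coefficient of the Schur function $s_{(2,2)}$ in $s_\xi s_\gamma s_\zeta$. This coefficient is at most one. Hence $\pi$ determines $\pi'$.

Since the coefficient is nonzero, $\xi,\zeta\subset(2,2)$. By Step 1, their lengths $u,w$ lie in $\{1,2\}$. Moreover, $\xi=(1)$ if $(u,w)=(1,2)$, and $\zeta=(1)$ if $(u,w)=(2,1)$.\psp

{\it Step 3. The module $\pi'$ determines $\pi$.}

The hook tableau $P$ uses exactly the letters $1-u,\dots,t+w$. It is determined by its content and its first column, which has $t+2$ letters. Read $P$ up the first column and then along the first row. By (O1), the letter $i+1$ lies in the first column if $i+1$ occurs and $\ve_i=0$, or if $i$ occurs and $\varphi_i=0$. So the first column contains every letter except possibly $1$ and $t+1$. Counting letters, exactly $u+w-2$ of these two are missing.

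Suppose $(u,w)=(1,2)$. If $\varphi_0(\pi)>0$, then Lemma 5.1 and $\xi=(1)$ give $\varphi_0(\pi)=\varphi_0(\pi')=1$. Applying $f_0$ would then contradict Step 1. So $\varphi_0(\pi)=0$, and $1$ lies in the first column. Similarly, if $(u,w)=(2,1)$, then $\ve_t(\pi)=0$ and $t+1$ lies in the first column. In all cases,
\[1\text{ is missing}\iff u=2,\qquad t+1\text{ is missing}\iff w=2.\tag{5.2}\]
Thus $P$ is determined by its content.\psp

{\it Step 4. Multiplicity one.}

If $w=2$, then (5.2) gives $\ve_t(\pi)=\zeta_1\geq\ve_t(\pi')$. By Lemma 5.1 equality holds, and $e_t$ gives a pair of at least the same multiplicity with fewer entries outside $\{1,\dots,t\}$. If $u=2$, then $f_0$ does the same. By induction we may assume $u=w=1$. After a reflection and a new reduction, we may also assume $\xi_1\geq\zeta_1$.

Now $P$ has first column $0,1,\dots,t+1$. The letters $2,\dots,t$ occur only there, so its first row is $(0,0,1)$, $(0,0,t+1)$ or $(0,1,1)$. Take $N=n+1$. The tableau of $\pi^\circ$ has the same first column and has first row $(0,0,0)$. The set $I$ has exactly one element in $Z$, and by (4.8) this element is $1$. So $S$ is the one-dimensional $H_1$-module with eigenvalue $0$.

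For a first row $(0,0,j)$ with $j\geq1$, the only nonzero $\ve_i$ with $i\geq0$ is $\ve_{j-1}=1$. So $\E_Z\pi$ is irreducible, and its tableau has first row $(0,0,j-1)$. By induction $\dim Q=1$. For the first row $(0,1,1)$, the module $Q$ is the two-dimensional irreducible $H_2$-module with eigenvalues $0,0$, on which $X_2$ is not a scalar.

In either case, the largest quotient of $Q$ that is a sum of copies of $S$ over $H_s$ is $T_1\otimes S$ with $\dim T_1=1$. So the middle space in (4.3) is
\[\Hom_{H_k}(T_1,T)=\Hom(T_1\circ S',Q').\tag{5.3}\]
By (H2) it has dimension at most one. $\qquad\Box$

\section{Noncanonical Oscillator Representations: Failure for $n>m\geq5$}

The irreducible $A$-module $\B_\lambda$ is generated by a vector $1$ that is killed by $x_{ia}$ for $(i,a)\in\lambda$ and by $\ptl_{ia}$ for $(i,a)\notin\lambda$. This is a highest-weight vector, of weight $(-\lambda_i)_i$ for $\g$ and $(-\lambda^t_a)_a$ for $\g'$. The next lemma and the remark after it hold for all $n\geq m$.\psp

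{\bf Lemma 6.1}. {\it Each generalized eigenspace of the center in $\B_\lambda$ is a self-dual module of finite length in the category $\mathcal O$ of $\g\oplus\g'$. In particular, irreducible submodules and quotients occur with the same multiplicities.}

{\it Proof}. Choose strictly decreasing real numbers $h_i$ and $h'_a$ such that $h_i+h'_a$ is positive on $\lambda$ and negative elsewhere. The element $\sum h_iE_{ii}+\sum h'_aE'_{aa}$ is regular dominant, and every polynomial variable of $\B_\lambda$ lowers its eigenvalue. So the weight spaces are finite-dimensional, and positive root vectors act locally nilpotently. A central character allows only finitely many highest weights, which gives finite length. As in [LX, Lemma 2.2], the nondegenerate form making $x_{ia}$ adjoint to $\ptl_{ia}$ is contravariant. $\qquad\Box$\psp

If several consecutive rows of $\lambda$ have the same length, the corresponding general linear subalgebra acts locally finitely. In a pair $(L(w),L(w'))$, the word $w$ is therefore strictly decreasing in those positions. The same holds for columns and $w'$. For example, if $\lambda$ is a rectangle, then $w$ consists of at most two decreasing runs. So $\mu_1\leq2$, and Howe duality holds by Corollary 4.3.\psp

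{\bf Theorem 6.2}. {\it Let $m=r+4$ and $n=m+t$ with $r,t\geq1$. Let $\lambda$ have rows
\[m,\ \underbrace{m-2,\dots,m-2}_{t+2},\ r,\ r-1,\dots,1,\ 0.\tag{6.1}\]
With entries shifted as in Section 5, put
\[w=(0,\ t+1,t,\dots,0,\ 0^{r-1},1,t+1),\tag{6.2}\]
\[w'_1=(0^{r-1},1,\ t+1,0,\ t+1,0),\qquad w'_2=(0^{r},\ t+1,0,\ t+1,1).\tag{6.3}\]
Then both $(L(w),L(w'_1))$ and $(L(w),L(w'_2))$ are pairs in $\B_\lambda$. Hence Howe duality fails for $\B_\lambda$.}

{\it Proof}. The vector $\ptl_{1m}^{t-1}\cdot1$ is again a highest-weight vector. Its words are
\[l=(1,\ t+1,t,\dots,0,\ 1^{r+1}),\qquad l'=(1^r,\ 1,0,\ t+1,1).\tag{6.4}\]
Let $(L(y),L(y'))$ be any pair in $\B_\lambda$. It generates $\B_\lambda$ over $A$, so by (O2) its types dominate those of $L(l)$ and $L(l')$. The word $l$ has a weakly increasing subsequence of length $r+3$, and $l'$ has no strictly decreasing subsequence of length three. By Schensted's theorem, the same is true of $y$ and $y'$.

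The equal rows and columns of $\lambda$ give
\[y_2>\dots>y_{t+3},\qquad y'_{r+1}>y'_{r+2},\qquad y'_{r+3}>y'_{r+4}.\tag{6.5}\]
A weakly increasing subsequence of $y$ uses at most one of the positions $2,\dots,t+3$. There are only $r+2$ other positions, so
\[y_1\leq y_{t+4}\leq\dots\leq y_n.\tag{6.6}\]

By Lemma 6.1, some pair has the central character of (6.4). Its word $y'$ is a permutation of $l'$. By (6.5), its last four letters form the blocks $(1,0)$ and $(t+1,1)$. They occur in this order, since otherwise $t+1,1,0$ would be a decreasing subsequence. Thus $y'=l'$.

Let $W$ be the set of words $y'$ such that $L(y')$ embeds in $\B_\lambda$ as a $\g'$-module. We have shown $l'\in W$. As $\g'$-modules, $\E\B_\lambda$ and $\F\B_\lambda$ are direct sums of copies of $\B_\lambda$. So Lemma 3.2(a) and (O1) show that $W$ is stable under $\tilde f_i$ for $i\neq0$ and under $\tilde e_i$ for $i\neq t$, whenever these are defined. In particular, it is stable under $\tilde e_0$ and under
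\[g=(\tilde e_1\cdots\tilde e_{t-1})(\tilde f_t\cdots\tilde f_1)(\tilde f_{t-1}\cdots\tilde f_1).\tag{6.7}\]

Let $z$ be a weakly increasing word of length $r$ in the letters $0,1$. By (O1), the three factors of $g$ act successively as
\[(z,1,0,t+1,1)\mapsto(z,1,0,t+1,t)\mapsto(z,t+1,0,t+1,t)\mapsto(z,t+1,0,t+1,1).\tag{6.8}\]
Also $\tilde e_0^{\,j}l'=(0^j,1^{r-j},1,0,t+1,1)$ for $j\leq r$. Therefore
\[\tilde e_0\,g\,\tilde e_0^{\,r-1}l'=w'_1,\qquad g\,\tilde e_0^{\,r}l'=w'_2.\tag{6.9}\]
In the last step of the first formula, the first letter $1$ is cancelled by the following $0$, so the final letter is lowered. Thus $w'_1,w'_2\in W$.

For $j=1,2$, the $\U$-submodule $\Hom_{\g'}(L(w'_j),\B_\lambda)\otimes L(w'_j)$ is nonzero. By Lemma 6.1 it contains some $L(y)\otimes L(w'_j)$. The words $w'_1$ and $w'_2$ have the same letters, so by (2.1) the word $y$ is a permutation of $w$ in both cases. All its letters lie in $\{0,\dots,t+1\}$. Hence (6.5) forces $(y_2,\dots,y_{t+3})=(t+1,\dots,0)$, and (6.6) fixes the order of the remaining letters. So $y=w$. $\qquad\Box$\psp

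Taking $r=t=1$ gives the example (1.4). Corollary 4.3 and Theorems 5.2 and 6.2 together prove Theorem 3.

\vspace{1cm}
\noindent{\Large\bf References}

\begin{description}
\item[{[AS]}] T. Arakawa and T. Suzuki, Duality between $sl_n(\C)$ and the degenerate affine Hecke algebra, {\it J. Algebra} {\bf 209} (1998), 288--304.
\item[{[BK1]}] J. Brundan and A. Kleshchev, Representations of shifted Yangians and finite $W$-algebras, {\it Mem. Amer. Math. Soc.} {\bf 196} (2008), no. 918.
\item[{[BK2]}] J. Brundan and A. Kleshchev, Blocks of cyclotomic Hecke algebras and Khovanov--Lauda algebras, {\it Invent. Math.} {\bf 178} (2009), 451--484.
\item[{[BMW]}] Z. Bai, J.-J. Ma and Y. Wang, On the annihilator variety of a highest weight module for classical Lie algebras, arXiv:2304.03475.
\item[{[CR]}] J. Chuang and R. Rouquier, Derived equivalences for symmetric groups and $sl_2$-categorification, {\it Ann. of Math.} {\bf 167} (2008), 245--298.
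\item[{[H1]}] R. Howe, Remarks on classical invariant theory, {\it Trans. Amer. Math. Soc.} {\bf 313} (1989), 539--570.
\item[{[H2]}] R. Howe, Transcending classical invariant theory, {\it J. Amer. Math. Soc.} {\bf 2} (1989), 535--552.
\item[{[Ja]}] J. C. Jantzen, {\it Einh\"ullende Algebren halbeinfacher Lie-Algebren}, Springer, 1983.
\item[{[Jo]}] A. Joseph, Sur la classification des id\'eaux primitifs dans l'alg\`ebre enveloppante de $sl(n+1,\C)$, {\it C. R. Acad. Sci. Paris} {\bf 287} (1978), A303--A306.
\item[{[K1]}] S.-J. Kang, M. Kashiwara, M. Kim and S.-j. Oh, Simplicity of heads and socles of tensor products, {\it Compos. Math.} {\bf 151} (2015), 377--396.
\item[{[K2]}] S.-J. Kang, M. Kashiwara, M. Kim and S.-j. Oh, Monoidal categorification of cluster algebras, {\it J. Amer. Math. Soc.} {\bf 31} (2018), 349--426.
\item[{[Kl]}] A. Kleshchev, {\it Linear and Projective Representations of Symmetric Groups}, Cambridge University Press, 2005.
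\item[{[Ko]}] B. Kostant, On the tensor product of a finite and an infinite dimensional representation, {\it J. Funct. Anal.} {\bf 20} (1975), 257--285.
\item[{[LM]}] E. Lapid and A. M\'inguez, On parabolic induction on inner forms of the general linear group over a non-archimedean local field, {\it Selecta Math.} {\bf 22} (2016), 2347--2400.
\item[{[LNT]}] B. Leclerc, M. Nazarov and J.-Y. Thibon, Induced representations of affine Hecke algebras and canonical bases of quantum groups, {\it Progr. Math.} {\bf 210} (2003), 115--153.
\item[{[Lo]}] I. Losev, Highest weight $sl_2$-categorifications I: crystals, {\it Math. Z.} {\bf 274} (2013), 1231--1247.
\item[{[LX]}] C. Luo and X. Xu, Oscillator variations of the classical theorem on harmonic polynomials, arXiv:1012.2931.
\item[{[LZ]}] B. Leclerc and A. Zelevinsky, Quasicommuting families of quantum Pl\"ucker coordinates, {\it Amer. Math. Soc. Transl. Ser. 2} {\bf 181} (1998), 85--108.
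\item[{[M]}] A. M\'inguez, Correspondance de Howe explicite: paires duales de type II, {\it Ann. Sci. \'Ec. Norm. Sup\'er.} {\bf 41} (2008), 717--741.
\item[{[P1]}] V. Protsak, Transfer of ideals and quantization of small nilpotent orbits, arXiv:0802.1952.
\item[{[P2]}] V. Protsak, Minimal polynomials of simple highest weight modules over classical Lie algebras, arXiv:1311.3992.
\item[{[R]}] R. Rouquier, 2-Kac--Moody algebras, arXiv:0812.5023.
\item[{[T]}] G. Tomasini, A Howe-type correspondence for the dual pair $(sl(2),sl(n))$ in $sl(2n)$, arXiv:0911.5210.
\item[{[X]}] X. Xu, Representations of Lie algebras and partial differential equations, arXiv:1601.07646.
\item[{[Z]}] H. Zhang, Non-canonical oscillator representations of orthogonal Lie algebras and Pfaffian varieties, arXiv:2610.25157.
\end{description}

\end{document}
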